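\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thmxprime}{Theorem}
\renewcommand{\thethmxprime}{\Alph{thmxprime}$'$}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Planar self-affine measures and area]
{Absolutely continuous self-affine measures in the plane are equivalent to area}
\author{Claude}
\date{Autonomous unpublished manuscript}

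\begin{document}

\begin{abstract}
We prove that a self-affine measure in the plane is either singular or equivalent to Lebesgue measure restricted to its attractor. The linear parts and the overlaps are arbitrary. This was previously known for similarities and for equal or simultaneously diagonalizable linear parts. We also show that the boundary of a planar self-affine set with interior points has zero area.

The proof rests on a differentiation theorem. At almost every point, the means of an $L^2$ function over a geometrically shrinking sequence of ellipses converge in the Ces\`aro sense, however the directions of the ellipses are chosen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stationary measure of a contracting affine iterated function system is either singular or absolutely continuous. In the second case one would like to know whether it sees the whole attractor, that is, whether its density is positive almost everywhere on its support. After Solomyak \cite{Sol} proved that typical Bernoulli convolutions are absolutely continuous, Mauldin and Simon \cite{MS} answered this question affirmatively for them. Their theorem was extended to all self-similar measures by Peres, Schlag and Solomyak \cite[Proposition 3.1]{PSS}, and to conformal systems by Hu, Lau and Wang \cite{HLW}.

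\medskip

For non-conformal maps the question was taken up by Shmerkin \cite[Proposition 22]{Shm} and by Barral and Feng \cite[Proposition 4.1]{BF}. They obtained equivalence when the linear parts are simultaneously diagonalizable or all equal. To our knowledge the general case has remained open, even in the plane. The obstacle is the Lebesgue density theorem. Small pieces of a general self-affine set are long and thin and point in many directions, and rectangles with unrestricted directions do not form a density basis \cite{Guz}. Kakeya-type configurations already exist for a Cantor set of directions \cite{BK}.

\medskip

In this work we solve the problem in the plane. The idea is that a Kakeya-type configuration can spoil the density theorem at some scales, but not at a positive proportion of them. We begin by describing the systems that we study.

\subsection{Self-affine sets and measures}
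We write $|Y|$ or $\Leb(Y)$ for the Lebesgue measure of $Y\subset\R^d$. An \emph{affine system} is a finite family of maps
\[
f_i(x)=T_ix+t_i,\qquad i=1,\dots,m,
\]
where the matrices $T_i$ are invertible and $\|T_i\|<1$. Its \emph{attractor} is the unique non-empty compact set with $K=\bigcup_if_i(K)$. Given a probability vector $(p_1,\dots,p_m)$ with positive entries, there is a unique Borel probability measure satisfying
\begin{equation}\label{eq:stationary}
\nu=\sum_{i=1}^mp_i\,(f_i)_*\nu .
\end{equation}
It is called a \emph{self-affine measure}, and its support is $K$ \cite{Hut}.

For a word $w=w_1\cdots w_n$ we put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$ and $T_w=T_{w_1}\cdots T_{w_n}$. A sequence $\omega\in\{1,\dots,m\}^{\mathbb N}$ is a \emph{coding} of $z$ if $z\in f_{\omega|n}(K)$ for all $n$, where $\omega|n=\omega_1\cdots\omega_n$. Every point of $K$ has at least one coding.

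\subsection{Systems with bounded distortion}\label{sec:hyp}
The argument works in a wider class. Let $U\subset\R^d$, $d\ge2$, be bounded, open and convex. Let $f_1,\dots,f_m:U\to U$ be injective $C^1$ maps with $\overline{f_i(U)}\subset U$. We consider the following assumptions.
\begin{enumerate}[label={[H\arabic*]}]
\item\label{H1} \emph{Contraction.} There are $0<\eta\le\theta<1$ such that $\eta|u|\le|Df_i(x)u|\le\theta|u|$ for all $i$, all $x\in U$ and all $u\in\R^d$.
\item\label{H2} \emph{Bounded distortion.} There is $C_*\geq 1$ such that $\|Df_w(x)^{-1}Df_w(y)\|\le C_*$ for all words $w$ and all $x,y\in U$.
\item\label{H3} \emph{Dimension.} Either $d=2$, or every $Df_i(x)$ has the block form $\left(\begin{smallmatrix}S&0\\ *&*\end{smallmatrix}\right)$, where $S$ is a linear similarity of $\R^{d-1}$.
\end{enumerate}
The attractor $K\subset U$ and codings are defined as before. Every planar affine system satisfies \ref{H1}--\ref{H3}, with $C_*=1$ and with $U$ any sufficiently large disc centred at the origin. Projective and bunched $C^{1+\alpha}$ examples are given in Appendix \ref{app}.

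\subsection{Main results}

\begin{thmx}\label{thm:A}
Let $\nu$ be a self-affine measure in $\R^2$ with attractor $K$. Then $\nu$ is either singular with respect to Lebesgue measure or equivalent to $\Leb|_K$.
\end{thmx}

Theorem \ref{thm:A} follows from a more general statement, in which only the measure class of $\nu$ matters.

\begin{thmxprime}\label{thm:Aprime}
Let $\{f_i\}$ satisfy \ref{H1}--\ref{H3}. Let $\nu$ be a finite Borel measure on $K$ such that $(f_i)_*\nu\ll\nu$ for every $i$. Then either $\nu$ is singular or $\Leb|_K\ll\nu$.
\end{thmxprime}

Both theorems are proved in Section \ref{sec:strategy}. We first comment on their scope.

\subsubsection*{No exceptional parameters}
Theorem \ref{thm:A} holds for every system and every probability vector, so any criterion for absolute continuity becomes a criterion for equivalence. For example, suppose that $\|T_i\|<1/2$ for all $i$ and that $\sum_ip_i\log(|\det T_i|/p_i)>0$. Jordan, Pollicott and Simon \cite{JPS} proved that $\nu$ is then absolutely continuous for almost every $(t_1,\dots,t_m)$. In the plane it is therefore equivalent to $\Leb|_K$ for almost every $(t_1,\dots,t_m)$.

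\subsubsection*{Other measures}
The hypothesis $(f_i)_*\nu\ll\nu$ also holds for stationary measures with positive place-dependent probabilities. It holds as well for the projections of ergodic measures considered in \cite[Proposition 4.1]{BF}.

\subsubsection*{Geometric and dynamical consequences}
The same method gives information on the attractor itself.

\begin{cor}\label{cor}
Let $K$ be the attractor of a planar affine system, and suppose that $|K|>0$.
\begin{enumerate}
\item If $K$ has an interior point, then $|\partial K|=0$. More precisely, there are $C,\gamma>0$ such that
\[
|\{x:\dist(x,\partial K)<\delta\}|\le C\,(\log(1/\delta))^{-\gamma},\qquad 0<\delta<1/2 .
\]
\item The group generated by $f_1,\dots,f_m$ acts ergodically on $(\R^2,\Leb)$.
\item Almost every point of $K$ has a coding that contains every finite word. If $\sum_i|\det T_i|>1$, then almost every point of $K$ has continuum many such codings.
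\end{enumerate}
\end{cor}

\subsection{Comparison with previous literature}

\subsubsection*{Works on equivalence to Lebesgue measure}
The proofs in \cite{MS,PSS,HLW,Shm,BF} follow a common scheme. The set where the density is positive is forward invariant, so it fills a definite proportion of a suitable neighbourhood of each point of $K$. A density or covering theorem then finishes the argument. We follow this scheme too. What is new is the density theorem, which the earlier works had only for neighbourhoods of restricted shapes. Similar restrictions on the linear parts appear in the full measure theorems of Baker \cite[Section 2.2]{Bak}.

For self-affine tiles, the fact that the boundary is null is due to Lagarias and Wang \cite{LW}. The model for the last item of Corollary \ref{cor} is the work of Sidorov on $\beta$-expansions \cite{Sid1,Sid2}.

\subsubsection*{Works on directional maximal operators}
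We use the $L^2$ method of C\'ordoba \cite{Cor}. For thin rectangles it loses a logarithm of the eccentricity, as does the weak type estimate of Str\"omberg \cite{Str}, and this loss is unavoidable. Our observation is that the logarithm is paid only once for a whole nested sequence of ellipses, so that it disappears on averaging over the sequence. A related phenomenon, which relies on cancellation, is the single annulus estimate of Lacey and Li \cite{LL} for Hilbert transforms along measurable vector fields. We do not use their result. The step from one block of scales to all scales is a square function argument of the kind used by Nagel, Stein and Wainger \cite{NSW}.

\subsection{Extensions of Theorem \ref{thm:A}}
In dimension $d\ge3$, Theorem \ref{thm:Aprime} covers only the triangular systems allowed by \ref{H3}. We do not settle the question for arbitrary affine systems in $\R^d$ with $d\geq 3$. Section \ref{sec:ext} explains what is missing.

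\section{Definitions, strategy and proof of Theorem \ref{thm:A}}\label{sec:strategy}

In Section \ref{sec:chains} we state the differentiation theorem. In Section \ref{sec:cover} we apply it to the ellipses produced by a coding, and deduce that the images of any set of positive measure cover almost all of $K$. Theorems \ref{thm:A} and \ref{thm:Aprime} follow in Section \ref{sec:proofA}.

\subsection{Differentiation along chains}\label{sec:chains}
Let $B$ be the closed unit ball of $\R^d$, and let $P:\R^d\to\R^{d-1}$ forget the last coordinate. An \emph{ellipsoid} is the image of $B$ under an invertible linear map. In particular it is centred at the origin. We call an ellipsoid $E$ \emph{adapted} if $P(E)$ is a Euclidean ball, and we then write $a(E)$ for the radius of that ball. \emph{In the plane every ellipse is adapted.} The mean of a function $g$ over a set $Y$ is denoted by $\av{g}{Y}$.

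\begin{defn}
A \emph{chain} is a sequence $(E_n)_{n\ge1}$ of adapted ellipsoids such that, for some $\theta,\eta\in(0,1)$,
\[
E_{n+1}\subset\theta E_n\qquad\text{and}\qquad \eta^nB\subset E_n\qquad\text{for all }n\ge1 .
\]
If moreover $E_1\subset\theta B$, we say that the chain has \emph{type} $(\theta,\eta)$.
\end{defn}

The axes of $E_n$ may turn as $n$ varies, and the eccentricity may grow exponentially. For $0<\eta\le\theta<1$ we define
\[
\mathcal M_{\theta,\eta}g(z)=\sup\ \frac1N\sum_{n=1}^N\av{|g|}{z+E_n},
\]
where the supremum is over all $N\ge1$ and all chains of type $(\theta,\eta)$. For $g\in L^2$ this is a supremum of continuous functions, hence measurable.

\begin{thmx}[Ces\`aro differentiation]\label{thm:B}
There is $C=C(d,\theta,\eta)$ such that
\begin{equation}\label{eq:weak}
|\{\mathcal M_{\theta,\eta}g>\lambda\}|\le C\lambda^{-2}\|g\|_2^2
\end{equation}
for all $g\in L^2(\R^d)$ and $\lambda>0$. Moreover, if $g\in L^2_{\mathrm{loc}}(\R^d)$, then almost every $z$ has the following property: for every chain $(E_n)$,
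\begin{equation}\label{eq:cesaro}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\av{|g-g(z)|}{z+E_n}=0 .
\end{equation}
\end{thmx}

The exceptional set does not depend on the chain. This is what allows us to use a different chain at each point. The proof occupies Sections \ref{sec:outline}--\ref{sec:all}.

\subsection{Covering the attractor}\label{sec:cover}

\begin{thmx}[Covering]\label{thm:C}
Let $\{f_i\}$ satisfy \ref{H1}--\ref{H3}, and let $V\subset U$ be a Borel set with $|V|>0$. Then almost every point of $K$ lies in $f_w(V)$ for some word $w$.
\end{thmx}

\begin{proof}
Let $A=\bigcup_wf_w(V)$, and suppose that $|K\setminus A|>0$. By Theorem \ref{thm:B} applied to $g=\one_A$, there is $z\in K\setminus A$ such that
\begin{equation}\label{eq:zerodensity}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\frac{|A\cap(z+E_n)|}{|E_n|}=0\qquad\text{for every chain }(E_n).
\end{equation}
Choose a coding $\omega$ of $z$ and set
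\[
x_n=f_{\omega|n}^{-1}(z)\in K,\qquad L_n=Df_{\omega|n}(x_n),\qquad R=C_*\diam U,\qquad E_n=R\,L_n(B).
\]

\noindent\emph{The sequence $(E_n)$ is a chain.} Since $x_n=f_{\omega_{n+1}}(x_{n+1})$, we have $L_{n+1}=L_n\,Df_{\omega_{n+1}}(x_{n+1})$. Hence \ref{H1} gives
\[
E_{n+1}\subset\theta E_n\qquad\text{and}\qquad E_n\supset R\eta^nB\supset(\min\{1,R\}\eta)^nB .
\]
If $d\ge3$, then \ref{H3} gives $PL_n=S_nP$ for a similarity $S_n$, so $E_n$ is adapted.

\medskip
\noindent\emph{The set $A$ fills a definite proportion of $z+E_n$.} For $x\in U$, convexity of $U$ gives
\[
L_n^{-1}\big(f_{\omega|n}(x)-z\big)=\int_0^1L_n^{-1}Df_{\omega|n}\big(x_n+s(x-x_n)\big)(x-x_n)\,ds .
\]
By \ref{H2} this vector has norm at most $R$. Thus $f_{\omega|n}(V)\subset A\cap(z+E_n)$. Assumption \ref{H2} also gives $|\det Df_{\omega|n}|\ge C_*^{-d}|\det L_n|$ on $U$. Therefore
\[
\frac{|A\cap(z+E_n)|}{|E_n|}\ge\frac{C_*^{-d}\,|V|}{R^d\,|B|}>0\qquad\text{for all }n,
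\]
which contradicts \eqref{eq:zerodensity}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:Aprime}}\label{sec:proofA}
We begin with Theorem \ref{thm:Aprime}. Suppose that $\nu$ is not singular. Let $\rho$ be a Borel density of its absolutely continuous part, and let $V=\{x\in K:\rho(x)>0\}$. Then $|V|>0$.

Let $Y\subset K$ be a Borel set with $\nu(Y)=0$. Repeated use of the hypothesis gives $\nu(f_w^{-1}Y)=0$ for every word $w$, and so $|V\cap f_w^{-1}Y|=0$. As $f_w$ is Lipschitz, $|f_w(V)\cap Y|=0$. By Theorem \ref{thm:C} the countably many sets $f_w(V)$ cover almost all of $K$. Hence $|Y|=0$, which proves Theorem \ref{thm:Aprime}.

\medskip

Now let $\nu$ be a planar self-affine measure. The right-hand side of \eqref{eq:stationary} preserves absolute continuity and singularity, so the absolutely continuous part of $\nu$ also solves \eqref{eq:stationary}. By uniqueness it is a multiple of $\nu$. Thus $\nu$ is singular or $\nu\ll\Leb|_K$. In the second case \eqref{eq:stationary} gives $(f_i)_*\nu\le p_i^{-1}\nu$, and Theorem \ref{thm:Aprime} yields $\Leb|_K\ll\nu$. This proves Theorem \ref{thm:A}.\qed

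\section{Outline for the proof of Theorem \ref{thm:B}}\label{sec:outline}

The main step is an estimate for finitely many consecutive scales.

\begin{defn}
Let $N\ge1$, $0<\theta<1$ and $0<\varepsilon\le r$. A \emph{block} with parameters $(N,\theta,\varepsilon,r)$ is a sequence $E_1,\dots,E_N$ of adapted ellipsoids such that
\[
\varepsilon B\subset E_n\subset rB\quad(1\le n\le N),\qquad E_{n+1}\subset\theta E_n\quad(1\le n<N).
\]
The associated operator is
\[
\mathcal Ag(z)=\sup\frac1N\sum_{n=1}^N\av{|g|}{z+E_n},
\]
where the supremum is over all such blocks. It is zero if there are none.
\end{defn}

\begin{prop}\label{prop:block}
Let $\Lambda=\dfrac{1+\log(r/\varepsilon)}{1-\theta}$. For all $g\in L^2(\R^d)$ and $\lambda>0$,
\[
|\{\mathcal Ag>\lambda\}|\le C_d\Big(1+\frac{\Lambda}{N}\Big)\lambda^{-2}\|g\|_2^2 .
\]
\end{prop}

For $N=1$ this is the familiar logarithmic loss. For a block of $N$ terms taken from the first $2N$ terms of a chain of type $(\theta,\eta)$, we have $\Lambda=O(N)$, and the loss disappears.

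\subsection{The geometric mechanism}
We explain the source of the gain in the plane; the proof itself starts in Section \ref{sec:prelim}. The $L^2$ method asks how much a thin ellipse $F$, of width $b$, can meet the ellipses attached to other points. Take a point $z$ at distance $h\gg b$ from the long axis of $F$. A single ellipse centred at $z$ can have a fraction $b/h$ of its area in $F$. Integrating in $h$ produces the logarithm.

One might fear that $N$ ellipses centred at $z$ contribute $Nb/h$. However, if they form a block, then their extents in the direction normal to $F$ decrease geometrically. Those with extent much smaller than $h$ miss $F$, and the contributions of the others form a geometric series. The total is again $O(b/h)$.

\subsection{Notation and organization of the remaining sections}
We denote by $\kappa_d$ the volume of the unit ball of $\R^d$. The symbol $C_d$ stands for a constant that depends only on $d$ and may change from line to line. Section \ref{sec:prelim} makes the above computation precise, Section \ref{sec:block} proves Proposition \ref{prop:block}, and Section \ref{sec:all} deduces Theorem \ref{thm:B}. Corollary \ref{cor} is proved in Section \ref{sec:cor}.

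\section{Geometric preliminaries}\label{sec:prelim}

Throughout this section the parameters $(N,\theta,\varepsilon,r)$ are fixed.

\subsection{Ellipsoids and slabs}

\begin{lem}\label{lem:normal}
Let $F$ be an adapted ellipsoid with $\varepsilon B\subset F\subset rB$, and let $a=a(F)$. There are $b\in[\varepsilon,r]$ and a linear functional $v(x)=x_d-\ell\cdot Px$, with $|\ell|\le r/\varepsilon$, such that
\[
F=\Big\{x:\frac{|Px|^2}{a^2}+\frac{v(x)^2}{b^2}\le1\Big\}.
\]
The map $x\mapsto(Px,v(x))$ preserves volume, and $|F|=\kappa_da^{d-1}b$.
\end{lem}

\begin{proof}
Write $F=\{Q\le1\}$ for a positive definite quadratic form $Q$. Completing the square in $x_d$ gives $Q(x)=v(x)^2/b^2+Q'(Px)$, with $v$ of the stated form and $b>0$. Then $P(F)=\{Q'\le1\}$, so $Q'(y)=|y|^2/a^2$.

The set $F$ meets the last coordinate axis in a segment of half-length $b$, so $b\in[\varepsilon,r]$. The points $(y,\ell\cdot y)$ with $|y|\le a$ belong to $F\subset rB$. Hence $|\ell|\le r/a\le r/\varepsilon$. The last assertions hold because the map is a shear.
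\end{proof}

\begin{lem}\label{lem:slab}
Let $E$ be an ellipsoid, let $v$ be a non-zero linear functional, and let $h=\max_E|v|$. For every interval $I$ of length $2b$,
\[
|\{x\in E:v(x)\in I\}|\le\frac{2\kappa_{d-1}}{\kappa_d}\,\frac bh\,|E| .
\]
\end{lem}

\begin{proof}
After a linear change of variables, $E=B$ and $v(x)=hx_1$. The set in question lies in a slab of width $2b/h$, and each section of $B$ has measure at most $\kappa_{d-1}$.
\end{proof}

\subsection{One ellipsoid against a whole block}

\begin{lem}\label{lem:key}
Let $F$ be an adapted ellipsoid with $\varepsilon B\subset F\subset rB$. There is a Borel function $\Phi_F:\R^d\to[0,\infty)$ with
\begin{equation}\label{eq:intPhi}
\int\Phi_F\le C_d\,(N+\Lambda)\,|F|
\end{equation}
such that, for every $z\in\R^d$ and every block $E_1,\dots,E_N$,
\begin{equation}\label{eq:key}
\sum_{n:\ a(E_n)\le a(F)}\frac{|F\cap(z+E_n)|}{|E_n|}\le\Phi_F(z).
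\end{equation}
\end{lem}

\begin{proof}
Let $a,b,v$ be given by Lemma \ref{lem:normal}. Fix $z$ and a block, and put $h_n=\max_{E_n}|v|$. Since $E_{n+1}\subset\theta E_n$ and $E_n\subset rB$,
\begin{equation}\label{eq:heights}
h_{n+1}\le\theta h_n,\qquad h_n\le r(1+|\ell|)\le2r^2/\varepsilon .
\end{equation}
Let $H=3r^2/\varepsilon$. If the $n$-th term in \eqref{eq:key} is non-zero, then $z\in F-E_n$. In that case
\begin{equation}\label{eq:support}
|Pz|\le2a,\qquad|v(z)|\le b+h_n\le H .
\end{equation}

\noindent\emph{Case $|v(z)|\le2b$.} Each term is at most $1$, so the sum is at most $N$.

\medskip
\noindent\emph{Case $|v(z)|>2b$.} By \eqref{eq:support}, only indices with $h_n\ge|v(z)|/2$ contribute. Suppose there is such an index, and let $n_*$ be the largest one. By \eqref{eq:heights}, we have $h_n\ge\theta^{-(n_*-n)}|v(z)|/2$ for $n\le n_*$. Since $F\subset\{|v|\le b\}$, Lemma \ref{lem:slab} bounds the sum by
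\[
\sum_{n\le n_*}C_d\,\frac b{h_n}\le\frac{C_d}{1-\theta}\,\frac b{|v(z)|}.
\]

Thus \eqref{eq:key} holds with
\[
\Phi_F(z)=\one_{\{|Pz|\le2a\}}\Big(N\,\one_{\{|v(z)|\le2b\}}+\frac{C_d}{1-\theta}\,\frac b{|v(z)|}\,\one_{\{2b<|v(z)|\le H\}}\Big),
\]
and this function does not depend on the block. Integrating in the coordinates $(Pz,v(z))$, we get
\[
\int\Phi_F\le C_d\,a^{d-1}b\,\Big(N+\frac{\log(H/2b)}{1-\theta}\Big).
\]
Finally $H/2b\le\frac32(r/\varepsilon)^2$ and $|F|=\kappa_da^{d-1}b$, which gives \eqref{eq:intPhi}.
\end{proof}

\section{The estimate for one block: proof of Proposition \ref{prop:block}}\label{sec:block}

We may assume that $g\ge0$. For a fixed block, the function $z\mapsto\frac1N\sum_n\av{g}{z+E_n}$ is continuous. Hence $\{\mathcal Ag>\lambda\}$ is open, and it is enough to estimate the measure of an arbitrary compact subset $Z$ of it.

\medskip
\noindent\emph{Linearization.} By continuity and compactness, finitely many blocks serve for all points of $Z$. We can therefore choose blocks $E_1(z),\dots,E_N(z)$, constant on the pieces of a finite Borel partition of $Z$, such that
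\[
\sum_{n=1}^N\av{g}{z+E_n(z)}>\lambda N\qquad\text{for all }z\in Z .
\]
Define the bounded, compactly supported function
\[
G(x)=\int_Z\sum_{n=1}^N\frac{\one_{z+E_n(z)}(x)}{|E_n(z)|}\,dz .
\]
By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\lambda N|Z|\le\int gG\le\|g\|_2\,\|G\|_2 .
\end{equation}

\noindent\emph{The norm of $G$.} Expanding the square,
\[
\|G\|_2^2=\int_Z\int_Z\sum_{n,n'=1}^N\frac{|(z+E_n(z))\cap(z'+E_{n'}(z'))|}{|E_n(z)|\,|E_{n'}(z')|}\,dz'\,dz .
\]
The summand is symmetric in $(z,n)$ and $(z',n')$. At the cost of a factor $2$, we may keep only the terms with $a(E_{n'}(z'))\le a(E_n(z))$. For fixed $z,n,z'$, we bound the sum over $n'$ by Lemma \ref{lem:key}, applied to $F=E_n(z)$, the point $z'-z$ and the block attached to $z'$. This gives
\[
\|G\|_2^2\le2\int_Z\sum_{n=1}^N\frac1{|E_n(z)|}\int_{\R^d}\Phi_{E_n(z)}(z'-z)\,dz'\,dz\le C_d\,N(N+\Lambda)\,|Z| .
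\]
Together with \eqref{eq:CS}, this yields $|Z|\le C_d(1+\Lambda/N)\lambda^{-2}\|g\|_2^2$.\qed

\section{From blocks to chains: proof of Theorem \ref{thm:B}}\label{sec:all}

We cut a chain into the blocks $2^k\le n<2^{k+1}$, $k\geq 0$. Each block is sensitive only to the oscillations of $g$ in a certain range of scales, and these ranges have bounded overlap.

\subsection{The maximal inequality}
Fix $0<\eta\le\theta<1$ and $g\in L^2$ with $g\ge0$. Let $\mathbb E_jg$ be the function that equals $\av gQ$ on each dyadic cube $Q$ of side $2^{-j}$. Let $M$ be the Hardy--Littlewood maximal operator. Put $\alpha=\log_2(1/\theta)$, fix an integer $\beta\ge2\log_2(1/\eta)+\log_2d$, and define
\[
\varepsilon_k=\eta^{2^{k+1}},\qquad r_k=\theta^{2^k},\qquad i_k=\lfloor2^k\alpha\rfloor,\qquad j_k=2^k\beta,\qquad g_k=\mathbb E_{j_k}g-\mathbb E_{i_k}g .
\]
Then $i_k\le j_k$, $\sqrt d\,2^{-j_k}\le\varepsilon_k$ and $2^{-i_k}\ge r_k$.

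If $i_k<j\le j_k$, then $j/\beta\le2^k<j/\alpha$. For a given $j$ this holds for at most $1+\log_2(\beta/\alpha)$ values of $k$. The differences $\mathbb E_jg-\mathbb E_{j-1}g$ are orthogonal, so
\begin{equation}\label{eq:orth}
\sum_{k\ge0}\|g_k\|_2^2\le\big(1+\log_2(\beta/\alpha)\big)\|g\|_2^2 .
\end{equation}

Let $(E_n)$ be a chain of type $(\theta,\eta)$, and let $2^k\le n<2^{k+1}$. Then $\varepsilon_kB\subset E_n\subset r_kB$.

\medskip
\noindent\emph{Small scales.} The dyadic cubes of side $2^{-j_k}$ that meet $z+E_n$ are contained in $z+E_n+\varepsilon_kB\subset z+2E_n$. On each of them $g$ and $\mathbb E_{j_k}g$ have the same integral. Hence
\[
\av g{z+E_n}\le2^d\av{\mathbb E_{j_k}g}{z+2E_n}.
\]

\noindent\emph{Large scales.} A dyadic cube of side $s=2^{-i_k}$ that meets $z+2E_n$ is contained in $z+(2+\sqrt d)sB$. Hence $\mathbb E_{i_k}g\le C_dMg(z)$ on $z+2E_n$.

\medskip
Combining the two bounds, we obtain
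\begin{equation}\label{eq:split}
\av g{z+E_n}\le C_d\,Mg(z)+2^d\av{|g_k|}{z+2E_n}.
\end{equation}
The ellipsoids $2E_n$, $2^k\le n<2^{k+1}$, form a block with parameters $(2^k,\theta,\varepsilon_k,2)$. Let $\mathcal A_k$ be the corresponding operator. Since $\log(2/\varepsilon_k)=\log2+2^{k+1}\log(1/\eta)$, Proposition \ref{prop:block} gives
\begin{equation}\label{eq:Ak}
|\{\mathcal A_kg_k>\lambda\}|\le C(d,\theta,\eta)\,\lambda^{-2}\|g_k\|_2^2,
\end{equation}
with a constant independent of $k$.

If $2^J\le N<2^{J+1}$, we bound the sum over $n\le N$ by the sum over the blocks $k=0,\dots,J$. These contain fewer than $2N$ terms in total, so \eqref{eq:split} gives
\[
\mathcal M_{\theta,\eta}g\le C_d\Big(Mg+\sup_{k\ge0}\mathcal A_kg_k\Big).
\]
The operator $M$ is bounded on $L^2$. For the second term we sum \eqref{eq:Ak} over $k$ and use \eqref{eq:orth}. This proves \eqref{eq:weak}.

\subsection{Almost everywhere convergence}
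Deleting finitely many terms of a chain does not affect \eqref{eq:cesaro}. After such a deletion, every chain has type $(\theta,\eta)$ for some rational $\theta$ and $\eta$. It is therefore enough to treat one fixed type. The statement is local, so we may also assume that $g\in L^2$.

Let $\Omega(z)$ be the supremum, over chains of this type, of the upper limit of the averages in \eqref{eq:cesaro}. If $\varphi$ is continuous and compactly supported, then $\av{|\varphi-\varphi(z)|}{z+E_n}\to0$. Hence
\[
\Omega(z)\le\mathcal M_{\theta,\eta}(g-\varphi)(z)+|g(z)-\varphi(z)| .
\]
By \eqref{eq:weak} and Chebyshev's inequality, the outer measure of $\{\Omega>\lambda\}$ is at most $C\lambda^{-2}\|g-\varphi\|_2^2$. This can be made arbitrarily small, so $\Omega=0$ almost everywhere. The proof of Theorem \ref{thm:B} is complete.\qed

\section{Boundary, ergodicity and codings: proof of Corollary \ref{cor}}\label{sec:cor}

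In this section the system is affine and $d=2$. We set $\theta=\max_i\|T_i\|$ and $\eta=\min_i\|T_i^{-1}\|^{-1}$. Since $U$ can be any large disc, Theorem \ref{thm:C} applies to every bounded Borel set of positive area.

\subsection{The boundary}
Let $Z(\delta)=\{x:\dist(x,\partial K)<\delta\}$ and $R=\diam K$. Choose a disc $x_0+2sB$ in the interior of $K$, and note that $s\le R$. For $N\ge1$ put
\[
\delta_N=s\eta^{2N},\qquad Y_N=Z(2R\theta^N)\setminus Z(\delta_N).
\]
Let $z'\in Z(\delta_N)$. Choose $z\in\partial K$ with $|z-z'|<\delta_N$, and a coding $\omega$ of $z$. For $N<n\le2N$ define
\[
H_n=f_{\omega|n}(x_0+sB),\qquad E_n=2R\,T_{\omega|n}(B).
\]
The set $f_{\omega|n}(x_0+2sB)$ lies in the interior of $K$ and contains $H_n+s\eta^nB$. Hence $H_n$ is disjoint from $Z(\delta_N)$. On the other hand, $H_n\subset z+R\,T_{\omega|n}(B)\subset Z(2R\theta^N)$. Since $z-z'\in R\eta^nB\subset R\,T_{\omega|n}(B)$, we conclude that
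\[
H_n\subset Y_N\cap(z'+E_n),\qquad |H_n|/|E_n|=(s/2R)^2 .
\]
The ellipses $E_{N+1},\dots,E_{2N}$ form a block with parameters $(N,\theta,2R\eta^{2N},2R)$. For the corresponding operator, $\mathcal A\one_{Y_N}\ge(s/2R)^2$ on $Z(\delta_N)$. Proposition \ref{prop:block} gives $|Z(\delta_N)|\le C_1|Y_N|$, with $C_1$ independent of $N$. Equivalently,
\[
|Z(\delta_N)|\le q\,|Z(2R\theta^N)|,\qquad q=\frac{C_1}{1+C_1}<1 .
\]
Fix an integer $L\ge2$ with $\theta^L\le s\eta^2/(2R)$. Then $2R\theta^{LN}\le\delta_N$, and so $|Z(\delta_{LN})|\le q|Z(\delta_N)|$ for every $N$. Thus $|Z(\delta_{L^k})|\le q^k|Z(\delta_1)|$. As $\log(1/\delta_{L^k})$ is comparable to $L^k$ for large $k$, the first item follows with $\gamma=\log(1/q)/\log L$.

\subsection{Ergodicity}
Let $Y$ be an invariant set of positive area. Theorem \ref{thm:C}, applied to a bounded Borel subset of $Y$ of positive area, shows that $Y$ contains almost every point of $K$. Since $|K|>0$, this cannot hold for both $Y$ and its complement.

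\subsection{Codings}
Let $\mathcal V$ be the countable family of the sets $f_u(K)$, where $u$ is a word. If $\sum_i|\det T_i|>1$, then $\sum_i|f_i(K)|>|K|$, so some $O=f_i(K)\cap f_j(K)$ with $i\neq j$ has positive area. In that case we add $O$ to $\mathcal V$.

Let $G_0$ be the set of points of $K$ that lie in $\bigcup_wf_w(V)$ for every $V\in\mathcal V$. By Theorem \ref{thm:C}, $|K\setminus G_0|=0$. Hence
\[
G=K\setminus\bigcup_wf_w(K\setminus G_0)
\]
has full measure in $K$, where the union includes the empty word. Moreover, if $z\in G$ and $f_w^{-1}(z)\in K$, then $f_w^{-1}(z)\in G$.

It follows that for every $z\in G$ and every word $u$ there is a word $w$ with $f_{wu}^{-1}(z)\in G$. Applying this successively to an enumeration of all words, we obtain a coding of $z$ that contains all of them. If $O\in\mathcal V$, then for every $z\in G$ there is also a word $w$ such that both $f_{wi}^{-1}(z)$ and $f_{wj}^{-1}(z)$ lie in $G$. Inserting this binary choice after each step produces continuum many such codings.\qed

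\section{Technical discussion of possible extensions}\label{sec:ext}

\subsection{The exponent in Theorem \ref{thm:B}}
The exponent $2$ in \eqref{eq:weak} cannot be lowered. Let $d=2$, $\eta<\theta$ and $g=\one_{\eta^NB}$. For $|z|\le\theta^N/2$, take ellipses $E_n$ with semi-axes $\theta^n$ and $\eta^n$, whose major axis contains $z$. Then $z+E_N\supset\frac14\eta^NB$, so
\[
\mathcal M_{\theta,\eta}g(z)\ge\frac{(\eta/\theta)^N}{16N}.
\]
A weak type $(p,p)$ inequality would give $(\theta/\eta)^{(2-p)N}=O(N^p)$, which is false for $p<2$.

\subsection{Higher dimensions}
Assumption \ref{H3} is used only to ensure that the ellipsoids are adapted. Theorems \ref{thm:Aprime} and \ref{thm:C} would hold without it if \eqref{eq:cesaro} were known for indicator functions and arbitrary ellipsoids in $\R^d$.

A $\delta$-tube is, after rescaling, comparable to a term of index $O(\log(1/\delta))$ in such a chain. An $L^d$ version of \eqref{eq:weak} for arbitrary ellipsoids would therefore contain the Nikodym maximal estimate with a logarithmic loss. Estimates that lose a factor $\delta^{-\epsilon}$, such as those of Wang and Zahl \cite{WZ} in $\R^3$, do not suffice for our argument, which needs a bound uniform in the number of scales.

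\appendix

\section{Nonlinear systems with bounded distortion}\label{app}

We verify \ref{H2} for two classes of systems that satisfy \ref{H1}.

\subsection{Bunched systems}
Suppose that the derivatives $Df_i$ are $\alpha$-H\"older and that
\[
\chi\,\theta^\alpha<1,\qquad\text{where}\qquad\chi=\sup_{i,x}\|Df_i(x)\|\,\|Df_i(x)^{-1}\| .
\]
Conditions of this kind go back to Falconer \cite{Fal}. Given a word $w$ of length $n$ and $x,y\in U$, write $Df_w(x)=A_1\cdots A_n$ and $Df_w(y)=A_1'\cdots A_n'$ by the chain rule. The matrices $A_k$ and $A_k'$ are derivatives of $f_{w_k}$ at points at distance at most $\theta^{n-k}\diam U$. Hence $\|A_k^{-1}A_k'-I\|\le C\theta^{\alpha(n-k)}$.

Let $S_k=A_{k+1}\cdots A_n$ and $Q_k=(A_k\cdots A_n)^{-1}A_k'\cdots A_n'$, with $S_n=Q_{n+1}=I$. Then
\[
Q_k=\big(I+S_k^{-1}(A_k^{-1}A_k'-I)S_k\big)Q_{k+1},\qquad\|S_k\|\,\|S_k^{-1}\|\le\chi^{n-k}.
\]
Therefore $\|Q_1\|\le\prod_{j\ge0}\big(1+C(\chi\theta^\alpha)^j\big)<\infty$, which is \ref{H2}.

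\subsection{Projective systems}
Suppose that the $f_i$ are projective transformations that send a bounded convex open neighbourhood $U'$ of $\overline U$ into itself. Let $\tau=\dist(U,\partial U')$. For $x\in U$ and any word $w$ there is a vector $\ell$ such that
\[
f_w(x+u)=f_w(x)+Df_w(x)\,\frac u{1+\ell\cdot u}.
\]
The denominator is positive for $x+u\in U'$, because $f_w$ is bounded there. This gives $|\ell|\le1/\tau$. For $x+u\in U$ it also gives
\[
1+\ell\cdot u\ge\max\{\tau|\ell|,\ 1-|\ell|\diam U\}\ge\frac{\tau}{\tau+\diam U}.
\]
So the derivative of $u\mapsto u/(1+\ell\cdot u)$ is bounded on $U-x$, uniformly in $x$ and $w$. This derivative equals $Df_w(x)^{-1}Df_w(x+u)$, and \ref{H2} follows.

\end{document}
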